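# Admissibility in Infinite-Dimensional Testing Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birnbaum (1955) and Stein (1956) showed that a test of a simple hypothesis about a finite-dimensional Gaussian mean is admissible if and only if its acceptance region is convex. We determine whether this remains true in the Gaussian sequence model, the limit experiment of nonparametric goodness-of-fit testing. Convexity is still necessary for admissibility. It is, however, no longer sufficient. At every level $\alpha$ there is a test with a symmetric convex acceptance region that is strictly less powerful, at *every* alternative, than another test of exactly the same size. The difference in power can be arbitrarily close to $1-\alpha$. For tests based on $\sum_k a_kg(X_k)$, which include weighted $p$-norm tests and Fisher's combination method, we locate the failure exactly. Under mild regularity conditions, such a test is admissible if and only if $g$ is quadratic or $\liminf_n n\sum_{k>n}a_k^2=0$.

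## 1 Introduction

Against multivariate alternatives there is usually no uniformly most powerful test, and one asks instead which tests cannot be improved. For testing $\theta=0$ from an observation $X\sim N(\theta,I_d)$, the answer is the theorem of Birnbaum (1955) and Stein (1956): up to null sets, the admissible tests are the non-randomized tests with a convex acceptance region. In particular, among tests of the same size based on different norms, none is uniformly better than another.

In nonparametric problems the local alternatives form a Hilbert space, and the limit experiment is an infinite-dimensional Gaussian shift. Stein's argument still covers acceptance regions that are intersections of countably many half-spaces. These include the limits of the Kolmogorov–Smirnov and Cramér–von Mises tests. But a convex set in an infinite-dimensional Gaussian space need not lie in any half-space. Such sets arise when a statistic needs an unbounded centering, as the Shapiro–Wilk statistic does. This leaves two questions:

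- Does every admissible test have a convex acceptance region?
- Is every test with a convex acceptance region admissible?

A duality argument shows that the answer to the first question is yes (Theorem 4.1). Our main result is that the answer to the second is no. A test with a symmetric convex acceptance region can be strictly dominated at every alternative, and by an almost maximal amount (Theorem 5.2). For the additive statistics $\sum_k a_kg(X_k)$ we give a necessary and sufficient condition for admissibility (Theorem 5.3). If the weights decay like $1/k$ or more slowly, then among even convex functions $g$ of subexponential growth only the quadratic ones give admissible tests. Corollary 5.4 transfers the conclusion to goodness-of-fit testing.

The comparisons in the theorems are exact. The model is fixed, the two tests have the same size, and the power inequality has no error term.

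### 1.1 Weighted $\ell_1$- and $\ell_2$-tests

Let $X_k\sim N(\theta_k,1)$ be independent, with $\theta\in\ell^2$, and consider the tests that reject for large values of
$$
\sum_{k\ge1}\frac{X_k^2-1}{k}\qquad\text{and}\qquad\sum_{k\ge1}\frac{|X_k|-\sqrt{2/\pi}}{k}.
$$
Apart from its first two terms, the first series is the limit of statistics of Shapiro–Wilk type (de Wet and Venter, 1972; del Barrio et al., 1999). Both acceptance regions are convex, and both tests are admissible if the series are truncated after finitely many terms. Without truncation, the first test is admissible and the second is inadmissible at every level in $(0,1)$.

The reason, informally, is as follows. For $Z\sim N(0,1)$,
$$
E|t+Z|-E|Z|\le \frac{t^2}{\sqrt{2\pi}},\qquad \operatorname{Var}\frac{Z^2}{\sqrt{2\pi}}=\frac1\pi<1-\frac2\pi=\operatorname{Var}|Z|.
$$
Replacing $|x|-\sqrt{2/\pi}$ by $(x^2-1)/\sqrt{2\pi}$ thus raises the mean under each alternative and lowers the null variance. This increases power as long as a normal approximation applies. In finite dimension, Stein's theorem forces a loss at some other alternatives, where the normal approximation says too little.

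In the infinite series, acceptance under a distant alternative requires the remote terms to take a large negative value. Their lower tail can be made lighter by making the same replacement in the remote terms alone. Doing this at all scales simultaneously costs almost no size and removes the loss.

### 1.2 Related literature

The finite-dimensional theorem was extended by Matthes and Truax (1967), Eaton (1970), and Brown and Marden (1989); see also Section 30 of Strasser (1985). Birnbaum (1954) used convexity to assess methods for combining independent tests. The criterion in our Theorem 4.1 is of the type introduced by Stein (1955) and Farrell (1968).

The closest earlier work is Tyulyagin (1983), who studies admissible tests for a Gaussian mean in Hilbert space, the completeness problem, and applications to goodness-of-fit tests. We know that paper only through its abstract, and claim no priority over it for Lemma 3.1 or Theorem 4.1. Asymptotic admissibility of particular nonparametric tests is proved in Bierens and Ploberger (1997) and Sepehri (2016). We are not aware of an earlier inadmissible test with a convex acceptance region in this model. For estimation in infinite dimension, Mandelbaum (1984) determined the admissible linear estimators.

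Several results compare tests as the dimension tends to infinity. Pinelis (2010) showed that unweighted $p$-norm tests with $p<2$ have asymptotic efficiency below one relative to the Euclidean test, in every direction. The computation in Section 1.1 is the case $p=1$ of this observation. Fan, Liao and Yao (2015) increase asymptotic power by adjoining a test of vanishing size, and one factor in our construction plays this role. Such asymptotic comparisons do not imply inadmissibility: for $p\ge1$ the $p$-norm tests are admissible in every finite dimension. In Corollary 5.4 we use the diagonal argument of Kock and Preinerstorfer (2019) to pass from fixed to slowly growing dimension.

## 2 Framework

We observe $X=(X_1,X_2,\dots)$ with law $\mathbb P_\theta=\bigotimes_kN(\theta_k,1)$ on $\mathbb R^{\mathbb N}$, and test
$$
H_0:\theta=0\qquad\text{against}\qquad H_1:\theta\in\ell^2\setminus\{0\}.
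$$
This is the Gaussian white noise model written in an orthonormal basis. The measures $\mathbb P_\theta$ are mutually equivalent, with densities $L_\theta=\exp(\langle\theta,X\rangle-\|\theta\|^2/2)$ with respect to $\mathbb P_0$. The map $\theta\mapsto L_\theta$ is continuous into $L^1(\mathbb P_0)$, and its range spans a dense subspace. Hence power functions are continuous and determine tests almost surely.

A test is a measurable function $\varphi:\mathbb R^{\mathbb N}\to[0,1]$, and $\psi=1-\varphi$ is its *acceptance function*. We identify tests that agree almost surely. A test is *convex* if $\psi=\mathbf 1_K$ for a convex Borel set $K$. Throughout, $Z$ is standard normal with distribution function $\Phi$.

**Example 1 (Additive tests).** Let $g:\mathbb R\to\mathbb R$ be even and convex, standardized so that $Eg(Z)=0$ and $Eg(Z)^2=1$. Let $a_k>0$ with $\sum_ka_k^2<\infty$, and put
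$$
T_n=\sum_{k\le n}a_kg(X_k),\qquad T=\limsup_nT_n,\qquad \sigma_n^2=\sum_{k>n}a_k^2.
$$
The sequence $T_n$ converges almost surely. For each $c\in\mathbb R$ the set $\{T\le c\}$ is symmetric and convex, so $\mathbf 1\{T>c\}$ is a convex test.

## 3 Admissibility

**Definition 3.1.** A test $\varphi'$ is *at least as good as* $\varphi$ if $\mathbb E_0\varphi'\le\mathbb E_0\varphi$ and $\mathbb E_\theta\varphi'\ge\mathbb E_\theta\varphi$ for all $\theta\ne0$. It *dominates* $\varphi$ if, in addition, one of these inequalities is strict. A test is *admissible* if no test dominates it.

By continuity, a test at least as good as $\varphi$ has the same size as $\varphi$. Moreover, $\varphi$ is admissible exactly when it is the only such test.

Call $M=\int L_\theta\,\nu(d\theta)$ a *mixture* if $\nu$ is a $\sigma$-finite measure on a finite-dimensional subspace of $\ell^2$. We use the argument of Stein (1956) in the following form. All proofs are in Section 7.

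**Lemma 3.1.** *Let $K$ be a Borel set. Suppose there are mixtures $M_n$ such that $\mathbb E_0[M_n\mathbf 1_K]\to0$ and $\mathbb P_0(K^c\cap\{M_n<1\})\to0$. Then $\mathbf 1_{K^c}$ is admissible.*

**Remark 3.2.** The lemma applies to $K=\bigcap_j\{\langle v_j,X\rangle\le t_j\}$ with $v_j\in\ell^2\setminus\{0\}$. Take $M_n=\sum_{j\le n}\exp\{\lambda_n(\langle v_j,X\rangle-t_j)\}$ with $\lambda_n\to\infty$ sufficiently fast.

**Remark 3.3.** If $\sum_ka_k=\infty$, the region $\{T\le c\}$ meets the complement of every half-space $\{\langle v,X\rangle\le t\}$, $v\neq0$, with positive probability. To see this, choose $j$ with $v_j\ne0$ and confine $v_jX_j$ to $[t+3,t+4]$. Since $g(0)<0$, for large $n$ we can ensure $T_n\le c-1$ and $\sum_{k\le n}v_kX_k\ge t+2$ by confining the other $X_k$, $k\le n$, to a small neighborhood of zero. The remainders of both series are at most one in absolute value with probability tending to one. Thus Remark 3.2 does not cover these tests.

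## 4 Main question

Birnbaum's half of the finite-dimensional theorem survives. Let $\mathcal C$ be the convex cone of functions
$$
F(x)=w_0+\sum_{i=1}^{n}w_i\,e^{\langle\theta^i,x\rangle},
$$
where $n\in\mathbb N$, $w_0\in\mathbb R$, $w_1,\dots,w_n\ge0$, and each $\theta^i$ has finitely many nonzero coordinates.

**Theorem 4.1.** *Every inadmissible test is dominated by an admissible one. A test is admissible if and only if it equals $\mathbf 1_{K^c}$ for a convex Borel set $K$ satisfying*
$$
\inf_{F\in\mathcal C}\mathbb E_0\big[(1+F)_+\mathbf 1_K+(1-F)_+\mathbf 1_{K^c}\big]=0.\tag{4.1}
$$

The convex tests therefore form a complete class. In finite dimension every convex set satisfies (4.1), so this class is minimal. The main question is:

*Is every convex test admissible when the parameter space is $\ell^2$?*

## 5 Inadmissible convex tests

We answer this question within the class of Example 1, under two regularity conditions.

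**Assumption 1.** The right derivative of $g$ satisfies $g'(x)/g(x)\to0$ as $x\to\infty$.

**Assumption 2.** The sequence $a_k$ is non-increasing, and $c_0:=\inf_ka_{2k}/a_k>0$.

The decisive property of the weights is
$$
\liminf_{n\to\infty}n\sigma_n^2>0.\tag{5.1}
$$

### 5.1 Examples

After standardization, Assumption 1 holds for $|x|^p$ with $1\le p<\infty$, for Huber's function, and for $(|x|-r)_+$. It also holds for $-2\log(2\Phi(-|x|))$, which gives Fisher's combination of two-sided $p$-values. The only quadratic function in this list is $|x|^2$.

Assumption 2 holds for $a_k=k^{-\beta}$ with $\beta>1/2$, and (5.1) then holds exactly when $\beta\le1$. The non-summable weights $a_k=1/(k\log(k+1))$ satisfy Assumption 2 but not (5.1).

### 5.2 Domination at every alternative

We first discard the $N$ largest weights and consider
$$
S_N=\sigma_N^{-1}\sum_{k\ge1}a_{N+k}\,g(X_k).
$$

**Proposition 5.1.** *Suppose that Assumptions 1 and 2 and condition (5.1) hold, and that $g$ is not quadratic. Let $Y,A>0$. For all sufficiently large $N$ there are acceptance functions $\psi_{N,y}$, $|y|\le Y$, jointly measurable in $y$ and the observation, with the following properties.*

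1. *$\mathbb E_0\psi_{N,y}=\mathbb P_0(S_N\le y)$, and $\mathbb E_\theta\psi_{N,y}<\mathbb P_\theta(S_N\le y)$ for every $\theta\in\ell^2\setminus\{0\}$.*
2. *For each $\mu>0$ there are $\theta^N\in\ell^2$ such that, whenever $y_N\to y$ in $[-Y,Y]$,*
$$
\mathbb P_{\theta^N}(S_N\le y_N)\to\Phi(y-\mu),\qquad\limsup_N\mathbb E_{\theta^N}\psi_{N,y_N}\le\Phi(y-A\mu).
$$

**Theorem 5.2.** *Under the conditions of Proposition 5.1, let $\alpha\in(0,1)$ and $\varepsilon>0$. Let $\varphi_N$ be the convex test of size $\alpha$ that rejects for large $S_N$. For every sufficiently large $N$ there is a test $\varphi_N^*$ of size $\alpha$ such that*
$$
\mathbb E_\theta\varphi_N^*>\mathbb E_\theta\varphi_N\qquad\text{for every }\theta\in\ell^2\setminus\{0\}.
$$
*Moreover, $\mathbb E_\theta\varphi_N<\alpha+\varepsilon$ and $\mathbb E_\theta\varphi_N^*>1-\varepsilon$ for some $\theta\in\ell^2$.*

For instance, the theorem applies to the statistic $\sum_k(|X_k|-\sqrt{2/\pi})/(N+k)$ for any fixed, sufficiently large $N$.

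### 5.3 Which additive tests are admissible

**Theorem 5.3.** *Suppose that Assumptions 1 and 2 hold, and let $c\in\mathbb R$. The test $\mathbf 1\{T>c\}$ is admissible if and only if $g$ is quadratic or $\liminf_nn\sigma_n^2=0$.*

We note three points.

- For $a_k=k^{-\beta}$ and non-quadratic $g$, the test is admissible exactly when $\beta>1$. This includes the $p$-norm tests with $p>2$, which can be far more efficient than the Euclidean test against sparse alternatives.
- The admissible acceptance regions lie strictly between the countable intersections of half-spaces and the convex sets. The first inclusion is strict by Remark 3.3.
- Assumption 1 cannot simply be dropped. The proof for quadratic $g$ also applies to the standardized version of $\cosh x$, because $e^{u\cosh x}$ is a mixture for each $u>0$.

### 5.4 Goodness-of-fit tests

Let $U_1,\dots,U_n$ be i.i.d. with density $q_n$ on $[0,1]$, and consider testing uniformity. Put $e_k(u)=\sqrt2\cos(\pi ku)$ and $X_{n,k}=n^{-1/2}\sum_{i\le n}e_k(U_i)$. Say that $(q_n)$ has *local parameter* $\theta\in\ell^2$ if $2\sqrt n(\sqrt{q_n}-1)\to\sum_k\theta_ke_k$ in $L^2[0,1]$.

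**Corollary 5.4.** *Under the conditions of Proposition 5.1, fix $c\in\mathbb R$. There is a sequence $p(n)\to\infty$ such that, whenever $d(n)\to\infty$ and $d(n)\le p(n)$, the tests*
$$
\mathbf 1\Big\{\sum_{k\le d(n)}a_kg(X_{n,k})>c\Big\}
$$
*are asymptotically inadmissible. That is, another sequence of tests has the same limiting size, at least the same limiting power at every local parameter, and larger limiting power at some.*

## 6 Conclusion

In the Gaussian sequence model the convex tests form a complete class, but not a minimal one. For a statistic that needs an unbounded centering, convexity therefore does not guarantee admissibility. Within the additive class, a single condition on the weights separates the case where every $g$ is admissible from the case where only the quadratic one is.

Two matters remain open. Our dominating tests are constructed for an unspecified large $N$, and we have not assessed their gain at practical sample sizes. Also, the general criterion (4.1) is analytic rather than geometric, and we do not know whether the simpler condition of Lemma 3.1 is necessary for admissibility.

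## 7 Appendix

We write $\mathsf E_t$ for expectation under $N(t,1)$ on $\mathbb R$, and $\|\cdot\|_0$ and $\langle\cdot,\cdot\rangle_0$ for the norm and inner product of $L^2(N(0,1))$. The constants $C$ may change from line to line. We use the following facts about convex functions on $\mathbb R$ (Rockafellar, 1970, Theorems 10.8 and 24.5). If they converge to finite limits on a dense set, they converge locally uniformly. If the limit is differentiable, their one-sided derivatives also converge locally uniformly.

### 7.1 Proof of Lemma 3.1

Let $\psi$ be the acceptance function of a test at least as good as $\mathbf 1_{K^c}$. Then $\mathbb E_\theta\psi\le\mathbb P_\theta(K)$ for all $\theta$, with equality at $0$. Integration gives $\mathbb E_0[\psi M_n]\le\mathbb E_0[M_n\mathbf 1_K]$, so
$$
\mathbb E_0[\psi\mathbf 1_{K^c}]\le\mathbb E_0[M_n\mathbf 1_K]+\mathbb P_0(K^c\cap\{M_n<1\})\to0.
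$$
Thus $\psi\le\mathbf 1_K$, and equality of the sizes gives $\psi=\mathbf 1_K$. ∎

### 7.2 Proof of Theorem 4.1

The tests at least as good as a given test form a weak\* compact subset of $L^\infty(\mathbb P_0)$. Maximize $\sum_i2^{-i}\mathbb E_{\theta^i}\varphi$ over this set, where $(\theta^i)$ is dense in $\ell^2$. By continuity of power functions, any maximizer is admissible. This proves the first assertion.

Suppose that (4.1) holds and that $\varphi'$ is at least as good as $\mathbf 1_{K^c}$. Then $h=\varphi'-\mathbf 1_{K^c}$ is nonnegative on $K$ and nonpositive on $K^c$, and $\mathbb E_0[hF]\ge0$ for $F\in\mathcal C$. Hence
$$
\mathbb E_0|h|\le\mathbb E_0[|h|+hF]\le\mathbb E_0\big[(1+F)_+\mathbf 1_K+(1-F)_+\mathbf 1_{K^c}\big],
$$
and $h=0$.

Conversely, let $\varphi$ be admissible. Let $\mathcal H=\{h\in L^\infty:-\varphi\le h\le1-\varphi\}$, and let $s$ be bounded and measurable. If $h\in\mathcal H$ satisfies $\mathbb E_0[hF]\ge0$ for all $F\in\mathcal C$, then $\varphi+h$ is at least as good as $\varphi$, so $h=0$. Since $\mathcal C$ is a cone, $\inf_{F\in\mathcal C}\mathbb E_0[(s+F)h]$ is $0$ for $h=0$ and $-\infty$ for every other $h\in\mathcal H$. The set $\mathcal H$ is convex and weak\* compact, so the minimax theorem (Sion, 1958) gives
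$$
0=\inf_{F\in\mathcal C}\max_{h\in\mathcal H}\mathbb E_0[(s+F)h]=\inf_{F\in\mathcal C}\mathbb E_0\big[(s+F)_+(1-\varphi)+(s+F)_-\,\varphi\big].\tag{7.1}
$$

Take a Borel set $B$ with $\{\varphi=0\}\subseteq B\subseteq\{\varphi<1\}$, and put $s=\mathbf 1_B-\mathbf 1_{B^c}$. Choose $F_n$ for which the last integrand in (7.1) tends to zero almost surely. Almost surely, $\limsup F_n\le-1$ on $B$ and $\liminf F_n\ge1$ on $B^c$. So every such $B$ agrees almost surely with the convex Borel set $\{\limsup F_n\le0\}$.

Suppose that $R=\{0<\varphi<1\}$ is not null. By Fubini's theorem, there are rationals $p<q$ such that, for a non-null set of values of $(x_2,x_3,\dots)$, the section of $R$ has positive measure in each of $(-\infty,p)$, $(p,q)$ and $(q,\infty)$. The corresponding sections of
$$
B=\{\varphi=0\}\cup\big(R\cap\{x_1\notin(p,q)\}\big)
$$
are not almost everywhere equal to intervals, a contradiction. Thus $\varphi$ is non-randomized. Taking $B=\{\varphi=0\}$ shows that $\varphi$ is convex, and (7.1) becomes (4.1). ∎

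### 7.3 Two auxiliary lemmas

Put $G=1+g-g(0)$, $m(t)=\mathsf E_tg$, and $\ell_t(x)=e^{-t^2/2}\cosh(tx)-1$. For even square-integrable $H$,
$$
\mathsf E_tH-\mathsf E_0H=\langle H,\ell_t\rangle_0,\qquad\|\ell_t\|_0^2=\cosh(t^2)-1.\tag{7.2}
$$
The law of $|t+Z|$ has monotone likelihood ratio in $|t|$. This gives the following fact.

**(MLR)** If $w>0$ is even, and $H$ is even and non-decreasing in $|x|$, then $\mathsf E_t[Hw]/\mathsf E_tw$ is non-decreasing in $|t|$.

Also, for some $C_0<\infty$,
$$
\mathsf E_te^{-ug}\le\mathsf E_0e^{-ug}\le e^{C_0u^2}\qquad(t\in\mathbb R,\ u\ge0).\tag{7.3}
$$
The first inequality is (MLR). For the second, use $e^{-z}\le1-z+Cz^2$ on $[g(0),\infty)$ when $u\le1$, and $g\ge g(0)$ when $u>1$.

**Lemma 7.1.** *Under Assumption 1 the following hold.*

1. *$m(t)\ge\min(t^2,1)/C$ for all $t$, $m(t)\le Ct^2$ for $|t|\le1$, and $m(t)=e^{o(|t|)}$ as $|t|\to\infty$.*
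2. *For each $\varepsilon>0$, $\operatorname{Var}(g(t+Z)-g(Z))\le C_\varepsilon m(t)+\varepsilon m(t)^2$.*
3. *If $H$ is even and $|H|\le\varepsilon bG+Lb^2G^2$, where $\varepsilon,b,L>0$, then*
$$
|\mathsf E_tH-\mathsf E_0H|\le C\,b\,m(t)\,\big(\varepsilon+Lb+Lb\,m(t)\big).
$$

*Proof.* The function $\log G$ is Lipschitz, and its derivative tends to zero at infinity. By dominated convergence, $G(t+Z)/G(t)\to1$ in $L^2$ as $|t|\to\infty$. Hence $m(t)\sim G(t)\to\infty$, $\mathsf E_tG^2\sim m(t)^2$, and $\operatorname{Var}g(t+Z)=o(m(t)^2)$.

The function $m$ is smooth, even and convex, with $m(0)=0$ and $m''(0)=\operatorname{Cov}(g(Z),Z^2)>0$. Part 1 follows. Part 2 follows on noting that $|g(t+Z)-g(Z)|\le C|t|e^{C|Z|}$ for $|t|\le1$. For Part 3, use (7.2) and the Cauchy–Schwarz inequality if $|t|\le1$. If $|t|>1$, bound the left side by $\mathsf E_t|H|+\mathsf E_0|H|$ and use $\mathsf E_tG^2+\mathsf E_0G^2\le Cm(t)^2$. ∎

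The next lemma provides the function that replaces $g$.

**Lemma 7.2.** *Suppose that Assumption 1 holds and $g$ is not quadratic. Let $A>0$. There are an even bounded Lipschitz function $h$ and constants $\kappa,u_0,t_*>0$ such that, with $f=g+h$:*

1. *$\mathsf E_0h=0$ and $v:=\mathsf E_0f^2<1$.*
2. *$0\le\mathsf E_th\le Cm(t)$ for all $t$, and $\mathsf E_{t_*}h\ge Am(t_*)$.*
3. *$\mathsf E_te^{-uf}\le e^{-\kappa u^2}\,\mathsf E_te^{-ug}$ for all $t\in\mathbb R$ and $0\le u\le u_0$.*

*Proof.* Let $\mathcal L$ be the closed convex cone generated by the $\ell_t$ in $L^2(N(0,1))$. Its elements are even, convex and centered.

We claim that $g\notin\mathcal L$. Otherwise $g(x)-g(0)$ is the pointwise limit of functions
$$
\int_{[0,\infty)}\frac{\cosh(tx)-1}{t^2}\,\nu_n(dt)
$$
with finite measures $\nu_n$, where the integrand is $x^2/2$ at $t=0$. The integrand is always at least $x^2/2$. As $t\to\infty$, it is negligible compared with the integrand at $2x$. Hence the $\nu_n$ are bounded and tight, the integrands are uniformly integrable, and $g-g(0)$ has the same representation with a subsequential limit $\nu$. Since $g(x)=e^{o(|x|)}$, the measure $\nu$ is concentrated at $0$. Then $g$ is quadratic, a contradiction.

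Let $f_0$ be the projection of $g$ onto $\mathcal L$. Then $\langle g-f_0,f_0\rangle_0=0$ and $\langle g-f_0,\ell_t\rangle_0\le0$ for all $t$. Thus $\|f_0\|_0<1$ and, by (7.2), $\mathsf E_tf_0\ge m(t)$. Put
$$
h_1=f_0-g+\delta(\cosh x-\sqrt e),
$$
with $\delta>0$ so small that $\|g+h_1\|_0<1$. The function $h_1$ is centered and locally Lipschitz, and tends to $+\infty$ as $|x|\to\infty$. It satisfies $\mathsf E_th_1\ge\delta(\cosh t-1)$. Choose $t_*$ with $\mathsf E_{t_*}h_1>Am(t_*)$.

For $L\ge1$ define $h=\min(h_1,L)-\mathsf E_0\min(h_1,L)$. Then $h\ge\min(h_1,1)$. So there are $R$ and $R_1$, not depending on $L$, such that $h\ge1$ outside $[-R,R]$ and $\mathsf E_th\ge1/2$ for $|t|\ge R_1$. As $L\to\infty$ we have $\|h-h_1\|_0\to0$. By (7.2), $|\mathsf E_t(h-h_1)|\le Ct^2\|h-h_1\|_0$ for $|t|\le\max(R_1,t_*)$. For large $L$, therefore, Part 1 holds, $\mathsf E_{t_*}h\ge Am(t_*)$, and $\mathsf E_th>0$ for all $t\ne0$. Fix such an $L$. Boundedness of $h$ and (7.2) give $\mathsf E_th\le C\min(t^2,1)\le Cm(t)$. This proves Part 2.

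For Part 3, let $\widetilde{\mathsf E}H=\mathsf E_t[He^{-ug}]/\mathsf E_te^{-ug}$. We must show that $\widetilde{\mathsf E}e^{-uh}\le e^{-\kappa u^2}$. Comparison with the set $\{R+1\le|x|\le R+2\}$ shows that the tilted probability of $[-R,R]$ is at most $Ce^{-|t|}$, uniformly in $u\in[0,1]$. So there is an $R_2$ such that, for $|t|\ge R_2$,
$$
\widetilde{\mathsf E}h\ge\tfrac12\qquad\text{and hence}\qquad\widetilde{\mathsf E}e^{-uh}\le1-\tfrac u2+Cu^2.
$$
Uniformly in $|t|\le R_2$, Taylor's formula gives
$$
\widetilde{\mathsf E}e^{-uh}=1-u\,\mathsf E_th+u^2\big\{\operatorname{Cov}_t(g,h)+\tfrac12\mathsf E_th^2\big\}+O(u^3).
$$
The expression in braces is continuous in $t$ and equals $(v-1)/2<0$ at $t=0$. It is thus bounded away from zero and negative on a neighborhood of $0$, where we use $\mathsf E_th\ge0$. On the rest of $[-R_2,R_2]$, $\mathsf E_th$ is bounded below by a positive constant. Part 3 follows for sufficiently small $\kappa$ and $u_0$. ∎

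### 7.4 Proof of Proposition 5.1

Steps 1 and 2 give preliminary estimates and construct $\psi_{N,y}$. Steps 3 to 5 compare the two tests at moderate, small and large alternatives.

Fix $h,f,v,\kappa,u_0,t_*$ as in Lemma 7.2. We suppress the index $N$ and write
$$
b_k=\frac{a_{N+k}}{\sigma_N},\qquad S=S_N,\qquad S^{(j)}=\sum_{k\le j}b_kg(X_k)+\sum_{k>j}b_kf(X_k),\qquad W=\sup_{j\ge0}S^{(j)},
$$
$$
D(\theta)=\sum_kb_k\,m(\theta_k),\qquad\Gamma(\theta)=\sum_kb_k\,\mathsf E_{\theta_k}h.
$$
Then $\sum_kb_k^2=1$ and $0\le\Gamma\le CD$. Also $0<D(\theta)<\infty$ for $\theta\in\ell^2\setminus\{0\}$.

#### 7.4.1 Step 1: Preliminaries

Assumption 2 gives $\sigma_n^2\ge na_{2n}^2\ge c_0^2na_n^2$. Hence $b_1\le1/(c_0\sqrt N)\to0$. By (5.1) we also have $\sigma_n^2\ge1/(Cn)$. The geometric mean of the two bounds yields
$$
\sigma_n^2\ge c_1a_n\qquad\text{for all }n\text{ and some }c_1>0.\tag{7.4}
$$
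Moreover $\sum_ka_k=\infty$, since otherwise $n\sigma_n^2\le na_n\sum_{k>n}a_k\to0$.

Let $\theta=\theta^N$ be any sequence for which $D=D(\theta)$ is bounded. We claim that under $\mathbb P_\theta$, as $N\to\infty$,
$$
S-D\Rightarrow N(0,1),\qquad S^{(0)}-D-\Gamma\Rightarrow N(0,v),\qquad W=O_P(1).\tag{7.5}
$$
For $\theta=0$ the first two statements follow from Lindeberg's theorem. In general, write $X_k=\theta_k+Z_k$. By Lemma 7.1, the sum $\sum_kb_k\{g(X_k)-g(Z_k)\}$ has mean $D$ and variance at most $C_\varepsilon b_1D+\varepsilon D^2$, for each $\varepsilon>0$. The corresponding sum for the bounded Lipschitz function $h$ has mean $\Gamma$ and variance at most $Cb_1D$. Both variances tend to zero, which proves the first two statements. The third follows from Kolmogorov's inequality and
$$
|W-S|\le\Gamma+2\sup_j\Big|\sum_{k\le j}b_k\{h(X_k)-\mathsf E_{\theta_k}h\}\Big|.
$$

Finally, let $F_\theta(t)=\mathbb P_\theta(S\le t)$. Since $g(0)<0$ and $\sum_kb_k=\infty$, this function is positive on $\mathbb R$. The partial sums of $S$ are convex functions of Gaussian vectors. Their distribution functions are log-concave, because marginals of log-concave functions are log-concave (Prékopa, 1973). Passing to the limit, $\log F_\theta$ is finite and concave, and in particular continuous. The same holds if one term is deleted from $S$.

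#### 7.4.2 Step 2: Construction of the test

Choose $\tau>0$ with $\tau^2\le\kappa$ and $\rho:=\sqrt{v+\tau^2}<1$. Put $\eta=\sigma_N^{-1/2}$, which tends to infinity, and $\chi(s)=\min\{1,(2-s)_+\}$. Define
$$
\psi_{N,y}=\Phi\Big(\frac{y'-S^{(0)}}{\tau}\Big)\,\chi\Big(\frac W\eta\Big),\tag{7.6}
$$
where $y'$ is determined by $\mathbb E_0\psi_{N,y}=F_0(y)$.

The null expectation of (7.6) is continuous and strictly increasing in $y'$. By (7.5) it converges uniformly to $\Phi(y'/\rho)$, while $F_0\to\Phi$ uniformly. For large $N$, therefore, $y'$ exists, is unique, and is increasing in $y\in[-Y,Y]$. This gives joint measurability. It also follows that $y'-\rho y\to0$ uniformly on $[-Y,Y]$.

Suppose that the strict inequality in Part 1 fails for infinitely many $N$. Along a subsequence there are then $y=y_N\to y_\infty$ and $\theta=\theta^N\ne0$ such that $D=D(\theta)\to D_\infty\in[0,\infty]$ and, writing $\psi=\psi_{N,y}$,
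$$
\mathbb E_\theta\psi\ge F_\theta(y).\tag{7.7}
$$
We contradict (7.7) for each value of $D_\infty$.

#### 7.4.3 Step 3: The case $0<D_\infty<\infty$, and Part 2

By (7.5), $F_\theta(y)\to\Phi(y_\infty-D_\infty)$. Since $\Gamma\ge0$ and $\chi\le1$,
$$
\limsup_N\mathbb E_\theta\psi\le\Phi(y_\infty-D_\infty/\rho).
$$
This contradicts (7.7), because $\rho<1$.

For Part 2, let $\theta^N=(t_*,\dots,t_*,0,0,\dots)$, with the smallest number of nonzero coordinates for which $D\ge\mu$. Such a vector exists because $\sum_kb_k=\infty$. We have $D\to\mu$ because $b_1\to0$, and $\Gamma\ge AD$ by Lemma 7.2. Both assertions now follow from (7.5).

#### 7.4.4 Step 4: The case $D_\infty=0$

Here we need errors that are $o(D)$. We change one coordinate at a time. Let $\theta^{[k]}=(\theta_1,\dots,\theta_k,0,\dots)$. For bounded measurable $\xi$, continuity of $\theta\mapsto\mathbb E_\theta\xi$ gives
$$
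\mathbb E_0\xi-\mathbb E_\theta\xi=\sum_k(\mathsf E_0-\mathsf E_{\theta_k})\xi_k,\qquad\xi_k(x)=\mathbb E_{\theta^{[k-1]}}[\xi\mid X_k=x].\tag{7.8}
$$
Since $D(\theta^{[k-1]})\le D\to0$, statement (7.5) applies along every sequence $k=k_N$. The limits below are therefore uniform in $k$. A subscript $-k$ means that the $k$-th term has been deleted from each sum involved.

First take $\xi=\mathbf 1\{S\le y\}$. Then $\xi_k(x)=F_{-k}(y-b_kg(x))$, where $F_{-k}$ is the distribution function of $S_{-k}$ under $\theta^{[k-1]}$. The functions $F_{-k}$ are log-concave and converge to $\Phi$. Their one-sided derivatives thus converge to $\Phi'$ locally uniformly. So for each $\varepsilon>0$ there is an $L$ such that, for all large $N$, all $k$ and all $s\in\mathbb R$,
$$
|F_{-k}(y-s)-F_{-k}(y)+\Phi'(y_\infty)s|\le\varepsilon|s|+Ls^2.
$$
For small $|s|$ this follows from the convergence of the derivatives, and otherwise from $0\le F_{-k}\le1$. Set $s=b_kg(x)$ and apply Part 3 of Lemma 7.1 to the remainder, using $|g|\le CG$. Since $b_k\le b_1\to0$, $b_km(\theta_k)\le D\to0$, and $\varepsilon$ is arbitrary, (7.8) gives
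$$
F_0(y)-F_\theta(y)=\{\Phi'(y_\infty)+o(1)\}D.\tag{7.9}
$$

Next take $\xi=\psi$. We have $|W-W_{-k}|\le Cb_kG(X_k)$, and $\chi$ is Lipschitz. Taylor's formula applied to (7.6) shows that the even function $\xi_k$ satisfies
$$
\big|\xi_k(x)-\text{const}+p_kb_kf(x)\big|\le C\eta^{-1}b_kG(x)+Cb_k^2G(x)^2,
$$
where the constant term does not depend on $x$, and
$$
p_k=\mathbb E_{\theta^{[k-1]}}\Big[\frac1\tau\Phi'\Big(\frac{y'-S^{(0)}_{-k}}{\tau}\Big)\chi\Big(\frac{W_{-k}}\eta\Big)\Big]\longrightarrow\frac{\Phi'(y_\infty)}{\rho}.
$$
The limit is the $N(0,\rho^2)$ density at $\rho y_\infty$. Since $\mathsf E_{\theta_k}f\ge m(\theta_k)$, Lemma 7.1 and (7.8) give
$$
\mathbb E_0\psi-\mathbb E_\theta\psi\ge\{\Phi'(y_\infty)/\rho+o(1)\}D.\tag{7.10}
$$
We have $\mathbb E_0\psi=F_0(y)$, $\rho<1$ and $D>0$. Hence (7.9) and (7.10) contradict (7.7).

#### 7.4.5 Step 5: The case $D_\infty=\infty$

Here the acceptance probabilities can be arbitrarily small, and we bound their ratio. Let $r=r(\theta)\ge0$ be the right derivative of $\log F_\theta$ at $y$.

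*The slope $r$ tends to infinity.* Fix $k$ and $s>0$, and now let $F_{-k}$ be the distribution function of $S_{-k}$ under $\theta$. Then
$$
\frac{F_\theta(y+s)}{F_\theta(y)}=\frac{\mathsf E_{\theta_k}[Hw]}{\mathsf E_{\theta_k}w},\qquad w=F_{-k}(y-b_kg),\qquad H=\frac{F_{-k}(y+s-b_kg)}{F_{-k}(y-b_kg)}.
$$
By log-concavity, $H$ is non-decreasing in $|x|$. By (MLR), the ratio on the left is non-decreasing in each $|\theta_k|$. It is also continuous in $\theta\in\ell^2$. Letting $s\downarrow0$ gives $r(\theta)\ge r(\zeta\theta)$ for $0\le\zeta\le1$.

Fix $\mu>0$. For large $N$ choose $\zeta\in[0,1]$ with $D(\zeta\theta)=\mu$. By concavity and (7.5),
$$
r\ge\log\frac{F_{\zeta\theta}(y+1)}{F_{\zeta\theta}(y)}\longrightarrow\log\frac{\Phi(y_\infty+1-\mu)}{\Phi(y_\infty-\mu)}.
$$
The right side tends to infinity with $\mu$. Hence $r\to\infty$.

*A lower bound for $F_\theta(y)$.* Put $\lambda=r+1$ and $\Lambda_\theta(\lambda)=\mathbb E_\theta e^{-\lambda S}$. By (7.3) the exponentials of the partial sums are bounded in $L^2$, so
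$$
\Lambda_\theta(\lambda)=\prod_k\mathsf E_{\theta_k}e^{-\lambda b_kg}.
$$
Apply (MLR) to each factor, and then use (7.3) and $\Lambda_0(\lambda)\ge1$. This gives
$$
\frac{\Lambda_\theta(2\lambda)}{\Lambda_\theta(\lambda)}\le\frac{\Lambda_0(2\lambda)}{\Lambda_0(\lambda)}\le e^{4C_0\lambda^2}.
$$
With $B=(4C_0+1)\lambda$, it follows that
$$
\mathbb E_\theta[e^{-\lambda S};\,S<-B]\le e^{-\lambda B}\Lambda_\theta(2\lambda)\le\tfrac12\Lambda_\theta(\lambda).
$$
Log-concavity gives $F_\theta(t)\le F_\theta(y)e^{r(t-y)}$ for all $t$. Therefore
$$
\Lambda_\theta(\lambda)\le2\,\mathbb E_\theta[e^{-\lambda S};\,S\ge-B]\le2\lambda\int_{-B}^\infty e^{-\lambda t}F_\theta(t)\,dt\le2\lambda e^{B-ry}F_\theta(y)\le e^{C_1\lambda}F_\theta(y),\tag{7.11}
$$
where $C_1=4C_0+2+Y$.

*An upper bound for $\mathbb E_\theta\psi$.* Let $j$ be the number of indices $k$ with $\lambda b_k>u_0$. Part 3 of Lemma 7.2 applies to every $k>j$. Together with Fatou's lemma and (7.11), it gives
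$$
\mathbb E_\theta e^{-\lambda S^{(j)}}\le\exp\Big(C_1\lambda-\kappa\lambda^2\sum_{k>j}b_k^2\Big)F_\theta(y).\tag{7.12}
$$

If $j=0$, we use the first factor in (7.6). Since $\Phi(z/\tau)\le e^{\lambda z+\lambda^2\tau^2/2}$ and $\tau^2\le\kappa$,
$$
\frac{\mathbb E_\theta\psi}{F_\theta(y)}\le\exp\big\{\lambda(y'+C_1)-\kappa\lambda^2/2\big\}.
$$
This tends to zero, because $\lambda\to\infty$ and $y'$ is bounded.

If $j\ge1$, we use the second factor, which gives $\psi\le\mathbf 1\{S^{(j)}\le2\eta\}$. By (7.4) and $\lambda b_j>u_0$,
$$
\lambda\sum_{k>j}b_k^2=\frac{\lambda\sigma_{N+j}^2}{\sigma_N^2}\ge\frac{c_1\lambda b_j}{\sigma_N}\ge c_1u_0\eta^2.
$$
Markov's inequality and (7.12) now give
$$
\frac{\mathbb E_\theta\psi}{F_\theta(y)}\le\exp\big\{\lambda(2\eta+C_1-\kappa c_1u_0\eta^2)\big\}.
$$
This tends to zero, because $\eta\to\infty$. In both cases (7.7) fails for large $N$. ∎

### 7.5 Proof of Theorem 5.2

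The null distribution function of $S_N$ is continuous and converges to $\Phi$. So $\varphi_N=\mathbf 1\{S_N>y_N\}$ with $y_N\to z:=\Phi^{-1}(1-\alpha)$. Choose $\mu>0$ with $1-\Phi(z-\mu)<\alpha+\varepsilon$, and then $A$ with $\Phi(z-A\mu)<\varepsilon$. Apply Proposition 5.1 with $Y=|z|+1$, and put $\varphi_N^*=1-\psi_{N,y_N}$. ∎

### 7.6 Proof of Theorem 5.3

#### 7.6.1 Inadmissibility

Suppose that $g$ is not quadratic and (5.1) holds. Since $\sum_ka_k=\infty$ and $g(0)<0$, we can fix $N$ so large that $g(0)\sum_{k\le N}a_k<c$ and Proposition 5.1 applies with $Y=A=1$. Put $y(X)=(c-T_N)/\sigma_N$. The continuous function $T_N$ takes the value $c$, so the event $\{|y(X)|\le1\}$ has positive probability under every $\mathbb P_\theta$. Define
$$
\psi^*=\begin{cases}\psi_{N,y(X)}(X_{N+1},X_{N+2},\dots)&\text{if }|y(X)|\le1,\\ \mathbf 1\{T\le c\}&\text{otherwise.}\end{cases}
$$
The event $\{T\le c\}$ is the event $\{S_N(X_{N+1},X_{N+2},\dots)\le y(X)\}$. Conditioning on $X_1,\dots,X_N$ shows that $\mathbb E_\theta\psi^*=\mathbb P_\theta(T\le c)$ if $\theta_k=0$ for all $k>N$, and that $\mathbb E_\theta\psi^*<\mathbb P_\theta(T\le c)$ otherwise. Hence $1-\psi^*$ dominates $\mathbf 1\{T>c\}$.

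#### 7.6.2 Admissibility

We verify the conditions of Lemma 3.1 for $K=\{T\le c\}$. By independence and (7.3), for $\lambda>0$,
$$
\mathbb E_0\big[e^{\lambda(T_n-c)}\mathbf 1_K\big]\le\mathbb E_0e^{-\lambda(T-T_n)}\le e^{C_0\lambda^2\sigma_n^2}.\tag{7.13}
$$

If $g$ is quadratic, then $e^{\lambda T_n}$ is a mixture, because $e^{ux^2/2}=Ee^{\sqrt uZx}$. Take $\lambda=1/\sigma_n$ and $M_n=\exp\{\lambda(T_n-c-\sqrt{\sigma_n})\}$. By (7.13), $\mathbb E_0[M_n\mathbf 1_K]\to0$. On $K^c$, almost surely $M_n\ge1$ for large $n$. So the test is admissible.

For general $g$ we approximate each factor of $e^{\lambda T_n}$ by a mixture.

**Lemma 7.3.** *Let $V:\mathbb R\to\mathbb R$ be convex and let $R>0$. There are affine functions $l_1,\dots,l_J$ such that $\sum_je^{l_j}\le5e^V$ on $\mathbb R$ and $\sum_je^{l_j}\ge e^{V-1}$ on $[-R,R]$.*

*Proof.* Start with $x_0=-R$. Given $x_{j-1}$, let $l_j$ be the affine minorant of $V$ with the largest slope among those satisfying $l_j(x_{j-1})=V(x_{j-1})-1$. Put $x_j=\sup\{x:V(x)-l_j(x)\le1\}$, and stop when $x_j\ge R$.

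If $x_j<R$, the convex function $V-l_j$ grows at least linearly to the right of $x_j$. By maximality of the slope, it vanishes at some $t_j\in(x_{j-1},x_j)$. Since $V$ is Lipschitz on $[-R,R]$, the steps $x_j-x_{j-1}$ are bounded below. The construction therefore stops at some $J$, and $\max_jl_j\ge V-1$ on $[-R,R]$.

Let $j+1<J$. The convex function $V-l_{j+1}$ equals $1$ at $x_j$ and $0$ at $t_{j+1}$, so it is at least $1$ at $t_j$. Likewise $V-l_j\ge1$ at $t_{j+1}$. Hence
$$
l_{j+1}\le l_j-1\ \text{ on }(-\infty,t_j],\qquad l_j\le l_{j+1}-1\ \text{ on }[t_{j+1},\infty).
$$
At any point, the first $J-1$ terms of $\sum_je^{l_j}$ are thus bounded by two geometric series with ratio $1/e$ and first term $e^V$. The whole sum is at most $\{1+2/(1-e^{-1})\}e^V\le5e^V$. ∎

Now suppose that $n\sigma_n^2\to0$ along a subsequence, and let $n$ run through it. Put $\lambda=\sqrt n/\sigma_n$ and $\varepsilon_n=(n\sigma_n^2)^{1/4}$. Then $\lambda^2\sigma_n^2=n$ and $\lambda\varepsilon_n=n/\varepsilon_n$. For $k\le n$, let $Q_k$ be the sum given by Lemma 7.3 for $V=\lambda a_kg$ and $R=n$. The function
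$$
M_n=e^{\,n-\lambda(c+\varepsilon_n)}\prod_{k\le n}Q_k(X_k)
$$
is a mixture, and (7.13) gives
$$
\mathbb E_0[M_n\mathbf 1_K]\le\exp\big\{n\,(1+\log5+C_0-1/\varepsilon_n)\big\}\to0.
$$
The event $\{\max_{k\le n}|X_k|\le n\}$ has null probability tending to one, and on it $M_n\ge\exp\{\lambda(T_n-c-\varepsilon_n)\}$. Hence $\mathbb P_0(K^c\cap\{M_n<1\})\to0$, and Lemma 3.1 applies. ∎

### 7.7 Proof of Corollary 5.4

Local asymptotic normality and Le Cam's lemmas give two facts about a sequence with local parameter $\theta$ (van der Vaart and Wellner, 1996, Section 3.10). The laws of the samples are contiguous to the null laws. For each fixed $d$, the vector $(X_{n,k})_{k\le d}$ converges in law to $N((\theta_k)_{k\le d},I_d)$.

Let $\varphi^{(d)}$, for $d\ge d_0$, be almost everywhere continuous tests depending on the first $d$ coordinates, with $\varphi^{(d)}\to\varphi$ in $L^1(\mathbb P_0)$. Write $\varphi_n^{(d)}=\varphi^{(d)}(X_{n,1},\dots,X_{n,d})$. As in Kock and Preinerstorfer (2019), we diagonalize. Choose an increasing sequence $n_j$ such that, under uniformity,
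$$
E|\varphi_n^{(d)}-\varphi_n^{(d')}|\le\mathbb E_0|\varphi^{(d)}-\varphi^{(d')}|+1/j\qquad\text{for }n\ge n_j\text{ and }d_0\le d,d'\le j.
$$
Put $p(n)=\max\{j:n_j\le n\}$. If $d(n)\to\infty$ and $d(n)\le p(n)$, then
$$
\lim_{d\to\infty}\limsup_{n\to\infty}E|\varphi_n^{(d(n))}-\varphi_n^{(d)}|=0
$$
under uniformity. By contiguity, the same holds under every sequence with a local parameter $\theta$. Since $\mathbb E_\theta\varphi^{(d)}\to\mathbb E_\theta\varphi$, the power of $\varphi_n^{(d(n))}$ converges to $\mathbb E_\theta\varphi$.

We apply this twice. First take $\varphi^{(d)}=\mathbf 1\{T_d>c\}$. These tests are almost everywhere continuous once $\min T_d<c$. They converge to $\mathbf 1\{T>c\}$, because $T$ has a continuous distribution function by the argument in Section 7.4.1. Second, take continuous tests $\varphi^{(d)}$ converging in $L^1(\mathbb P_0)$ to the dominating test of Section 7.6.1. The smaller of the two sequences $p(n)$ has the required property. ∎
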